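\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\Large \bf HOW UNPREDICTABLE ARE FOREST FIRES?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Malarz, Kaczanowska and Ku{\l}akowski found numerically that a mean field map
for forest fires, built from percolation clusters, is chaotic. We study the
exact map, without fitting. On the square lattice we prove that it has cycles
of all lengths and positive topological entropy for every growth rate
$r\in[4/5,1]$. On the infinite triangular lattice we prove that almost every
orbit is chaotic for every small $r$, so that there are no windows of
stability in this range. The Lyapunov exponent is $r^{13/18+o(1)}$. As
$r\to0$, the rescaled sizes of consecutive fires become independent, with
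density $\frac{18}{5}s^{13/5}$. On a lattice of side $L$, chaos sets in at
$r=L^{-36/61+o(1)}$. The results for small $r$ have counterparts on the square
lattice, provided that its percolation exponent obeys $\beta<1/2$.
\end{abstract}

\section{Introduction}

A forecast of a forest fire should say when the fire will come and how large
it will be. We show that in the mean field model of Malarz, Kaczanowska and
Ku{\l}akowski \cite{mkk}, with slow growth, only the first task is feasible.
The date of the next fire follows from the size of the last one. Its size is
asymptotically independent of the sizes of the preceding fires, although the
model is deterministic.

The model is the following. The forest is an $L\times L$ box of a planar
lattice. We treat the square lattice, used in \cite{mkk}, and the triangular
lattice, drawn as the square lattice with one diagonal added to each face. In
spring the density of trees grows from $p$ to
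\[
q=H(p)=p+rp(1-p),\qquad 0<r\le1.
\]
The cells are then regarded as independently occupied with probability $q$. If
the clusters have sizes $s_i$, the summer fire lowers the density by
\[
A_L(q)=\frac1{L^2}\,E_q\sum_i w_is_i .
\]
The weights are $w_i'=s_i/L^2$ for natural fires and $w_i''=s_i/\sum_js_j$ for
provoked ones. With $A=A_L$ or $A=\lim_{L\to\infty}A_L$, the density before
the fire obeys
\begin{equation}\label{map}
q_{n+1}=g(q_n),\qquad g=H\circ W,\qquad W(q)=q-A(q).
\end{equation}
The homeomorphism $H$ conjugates $g$ to the map $W\circ H$ of \cite{mkk}.

Chaos in forest fire models goes back to the coupled map lattices of
\cite{cbj,sgj}. For the map \eqref{map}, the evidence in \cite{mkk} comes from
interpolating Monte Carlo data for $L=1000$. The sequel \cite{mkk2} represents
the infinite lattice by a fitted curve with a square root singularity. Both
papers report positive Lyapunov exponents and a cycle of length three. We know
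of no proof of chaos for the exact map at any $r$, and of no formula for its
Lyapunov exponent, its fire size distribution or its dependence on $L$.

Our purpose is to supply these. Let $\theta(p)$ be the density of the infinite
cluster and $p_c$ the percolation threshold. For slow growth everything
follows from the condition
\begin{equation}\label{B}\tag{B}
\int_0^{1-p_c}\frac{d\eps}{\theta(p_c+\eps)^2}<\infty ,
\end{equation}
which holds if $\theta(p_c+\eps)=\eps^{\beta+o(1)}$ with $\beta<1/2$. On the
triangular lattice $\beta=5/36$ is a theorem \cite{lsw,sw}, so
Theorems~\ref{th2}--\ref{th4} are unconditional there. For sites of the square
lattice the same value is generally accepted, but to our knowledge not even
\eqref{B} has been proved. On that lattice Theorems~\ref{th2}--\ref{th4} are
therefore conditional. Theorem~\ref{th1}, on fast growth, concerns the square
lattice and needs no hypothesis.

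Section~\ref{secapp} collects the percolation estimates. Section~\ref{secres}
contains the theorems and their proofs. In Section~\ref{seccmp} they are
compared with the published simulations, and Section~\ref{secdis} discusses
their limits.

\section{Analytical approach}\label{secapp}

Positive constants $c,C$ may change from line to line, and $\asymp$ means that
a ratio lies between two such constants. Distances are in the maximum norm,
and $(x;m,n)$ is the annulus with center $x$ and radii $m<n$. Paths of empty
sites are taken on the matching lattice. Let $\pi_1(m,n)$ be the probability
at $p_c$ that the annulus is crossed by an occupied path, or arm. Let
$\pi_4(m,n)$ be the probability of four arms, alternately occupied and empty,
and put $\pi_j(n)=\pi_j(1,n)$. Let $\chi(p)$ be the mean size of the cluster
of the origin, and $\xi$ the correlation length at $p=p_c\pm\eps$, defined
through crossing probabilities.

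On both lattices $\theta$ is continuous \cite{book}, and the following facts
hold for small $\eps$; see \cite{kesten} and \cite{nolin}, where Section~8
deals with the square lattice.
\begin{itemize}
\item[(F1)] Up to any fixed multiple of $\xi$, rectangles of a fixed shape
have crossings of either kind with probability at least $c$. Arm probabilities
on these scales are comparable to the critical ones, and
$\pi_j(l,m)\pi_j(m,n)\asymp\pi_j(l,n)$. They change by a bounded factor if a
radius is multiplied by a constant, or if the arms must end well separated in
prescribed intervals.
\item[(F2)] $\pi_1(m,n)\ge cm/n$ and $\pi_4(m,n)\ge c(m/n)^{2-c}$. For
$n\le\xi$, three alternating arms confined to a half-plane have probability at
most $C(m/n)^2$.
\item[(F3)] Call a path subcritical if it is occupied and $p<p_c$, or empty
and $p>p_c$. Such a path crosses $(x;n,2n)$ with probability at most
$Ce^{-cn/\xi}$. The decay is exponential at every $p\ne p_c$.
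\item[(F4)] $\eps\xi^2\pi_4(\xi)\asymp1$, \ $\theta(p_c+\eps)\asymp\pi_1(\xi)$
\ and \ $\chi(p_c-\eps)\asymp\xi^2\pi_1(\xi)^2$.
\end{itemize}
By (F2) and (F4), the values of $\xi$ at $p_c\pm\eps$ are comparable, and
$\xi$, $\theta$, $\chi$ change by bounded factors when $\eps$ does.

More is known on the triangular lattice. There
$\chi(p_c-\eps)=\eps^{-\gamma+o(1)}$ with $\gamma=43/18$ \cite{sw}. The
quantities $\eps\xi^2\pi_4(\xi)$ and $\theta/\pi_1(\xi)$ have positive limits
\cite[Sec.~2.5]{bkn}, and $\pi_1,\pi_4$ vary regularly with indices $-5/48$
and $-5/4$ \cite[Prop.~4.9]{gps}. Hence $\xi$ varies regularly in $\eps$ with
index $-4/3$, and for $x>0$
\begin{equation}\label{rv}
\theta(p_c+x\eps)/\theta(p_c+\eps)\to x^{5/36}\qquad(\eps\to0).
\end{equation}

We also need derivatives. The next lemma is an application of Kesten's method
of counting pivotal sites \cite{kesten}. On the triangular lattice the
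estimate of $\theta'$ is contained in \cite[Sec.~2.3]{bkn}.

\begin{lemma}\label{lem1}
On both lattices, for small $\eps>0$:

(a) At $p_c+\eps$ we have $\theta'\asymp\theta/\eps$ and
$|\theta''|\le C\theta/\eps^2$.

(b) Take the weights $w'$. If $\xi\le L/10$, then at $p_c-\eps$ we have
$A_L\asymp\chi/L^2$ and $A_L'\le C\chi/(\eps L^2)$. For large $L$ and all
$p\ge p_c$ we have $A_L(p)\ge c\,\theta(p)^2$.
\end{lemma}

\begin{proof}
Take distinct sites $z,x,y$, with $u=|x-z|\le v=|y-z|$ and $t=|x-y|$. The
following annuli are disjoint and contain none of the three sites:
\begin{align*}
t\ge\tfrac u{10}:&\quad (z;1,\tfrac u2),\ (z;2u,\tfrac v2),\ (z;2v,\infty),\
(x;1,\tfrac u{30}),\ (y;1,\tfrac v{30});\\
t<\tfrac u{10}:&\quad (z;1,\tfrac u2),\ (z;2v,\infty),\ (x;1,\tfrac t3),\
(y;1,\tfrac t3),\ (x;2t,\tfrac u3).
\end{align*}
In the second case $u\asymp v$. Cut all radii at $\xi$, discard degenerate
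annuli, and write $\bar\pi_j(n)=\pi_j(\min(n,\xi))$. If $v>100\xi$, one of
$(y;v/16,v/8)$ and $(y;v/4,v/2)$ is farther than $\xi$ from all three sites.
By (F3), a subcritical path from $y$ to distance $v$ thus costs an additional
independent factor $Ce^{-cv/\xi}$.

(a) Let $f$ be the indicator that the origin, once made occupied, lies in an
infinite cluster. Then $Ef=\theta/p$, and it suffices to prove the bounds for
$Ef$. Let $\nabla_yf$ be the change of $f$ when $y$ turns from empty to
occupied. Russo's formula gives
\[
(Ef)'=\sum_yE\nabla_yf,\qquad (Ef)''=\sum_{x\ne y}E\nabla_x\nabla_yf .
\]
To justify it, make all sites outside a large box occupied. Take $z=0$. A
nonzero term requires a circuit through $y$ around the origin, empty except
possibly at $x$ and $y$. Its probability is at most $Ce^{-cv/\xi}$ uniformly
in the box, so the series converge locally uniformly in $p$ as the box grows.

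If $\nabla_x\nabla_yf\ne0$, each of $x,y$ is pivotal for some state of the
other. So the listed annuli centered at $x$ or $y$ have four alternating arms,
and those centered at $0$ have an occupied arm. By independence and (F1),
\[
E|\nabla_x\nabla_yf|\le
C\pi_1(\xi)\,[\bar\pi_4(u)+\bar\pi_4(t)]\,\bar\pi_4(v)\,e^{-cv/\xi}.
\]
Omitting $x$, we get in the same way
$E\nabla_yf\le C\pi_1(\xi)\bar\pi_4(v)e^{-cv/\xi}$. By (F2) and (F4),
\[
\sum_y\bar\pi_4(|y|)e^{-c|y|/\xi}\le C\xi^2\pi_4(\xi)\le C/\eps .
\]
Since $u,t\le2v$, both upper bounds follow.

For the lower bound take $y$ within $\xi$ of $(10\xi,0)$, with four well
separated arms to distance $\xi$, the occupied ones ending on the left and on
the right. Extend the two empty arms until they meet beyond the box of radius
$3\xi$ around $0$, enclosing it. Extend the left arm to within $\xi$ of $0$.
Require an occupied circuit in $(0;\xi,2\xi)$ and an occupied arm from $0$ to
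distance $2\xi$. Continue the right arm to infinity through overlapping
rectangles of doubling sizes. By (F1), (F3) and the Harris inequality for
locally monotone events \cite{nolin}, all this has probability at least
$c\pi_1(\xi)\pi_4(\xi)$, and it makes $y$ pivotal. Sum over $y$ and use (F4).

(b) We have $A_L=L^{-4}\sum_{x,y}P(x\leftrightarrow y)$, with connections
inside the box. Hence $A_L\le\chi/L^2$. Let $|x-y|\le\xi$, with $x$ farther
than $2\xi$ from the boundary. Arms of length $3\xi$ from $x$ and $y$,
together with a circuit in $(x;\xi,2\xi)$, connect the two sites. The Harris
inequality gives $P(x\leftrightarrow y)\ge c\pi_1(\xi)^2$, so
$A_L\ge c\chi/L^2$. For $p\ge p_c$ take $x,y$ in the central box of side
$L/2$, two infinite arms and a circuit around that box. This gives
$A_L\ge c\theta^2$.

Next, $L^4A_L'$ is the sum over $x,y,z$ of the probability that $z$ is pivotal
for $x\leftrightarrow y$. The terms with $z\in\{x,y\}$ add at most $2A_L/p$ to
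$A_L'$. In the other terms, emptying $z$ leaves $x$ and $y$ in distinct
clusters adjacent to $z$, and both cross $(z;1,u/2)$. If $z$ is at distance
$h$ from the boundary, this annulus has four alternating arms up to radius
$h$, and three alternating arms in a half-plane beyond radius $2h$. By (F2)
the cost is at most $C\bar\pi_4(u)$. Each of the other annuli, except
$(z;2v,\infty)$, has an occupied arm. The annulus $(x;2t,u/3)$ has two
disjoint ones, to which we apply the van den Berg--Kesten inequality. In both
cases the term is at most $C\bar\pi_4(u)\bar\pi_1(v)^2e^{-cv/\xi}$. Summing
over $x$, then over $y$ and $z$, and using (F2), we obtain
\[
L^2A_L'\le C\chi+C\sum_{v=1,2,4,\dots}v^4\bar\pi_4(v)\bar\pi_1(v)^2e^{-cv/\xi}
\le C\xi^4\pi_4(\xi)\pi_1(\xi)^2\le C\chi/\eps .\qedhere
\]
\end{proof}

\section{Results}\label{secres}

\subsection{The map}

As $L\to\infty$, the function $A_L$ tends to
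\begin{equation}\label{limit}
A(q)=\theta(q)^2\quad\text{for }w',\qquad
A(q)=\theta(q)^2/q\quad\text{for }w'' .
\end{equation}
Indeed, for $q>p_c$ the boundary layer of width $\sqrt L$ contains an occupied
circuit with probability tending to one. This circuit joins all the sites of
the infinite cluster that it surrounds, and by the ergodic theorem there are
$(\theta+o(1))L^2$ of them. For every $q$, only $o(L^2)$ sites lie in finite
clusters larger than $L$. So $L^{-4}\sum s_i^2\to\theta^2$ in probability. For
$w'$ the convergence of $A_L$ is uniform, since $A_L$ is monotone and $\theta$
is continuous. The function $qA_L$ for $w''$ differs from $A_L$ for $w'$ by at
most $E|q-L^{-2}\sum s_i|\le1/L$. So for $w''$ the convergence is uniform away
from $q=0$.

Let $L=\infty$. A fire then occurs exactly when $q>p_c$. Put
\[
\delta=rp_c(1-p_c),\qquad I=(p_c,p_c+\delta],\qquad a=A(p_c+\delta),\qquad
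N=a/\delta .
\]
Here $\delta$ is the yearly growth at the threshold, and $a$ is the largest
fire possible in $I$.

Assume \eqref{B}. Since $\theta$ increases,
\begin{equation}\label{small}
\frac{\eps}{\theta(p_c+\eps)^2}\le\int_0^\eps\frac{ds}{\theta(p_c+s)^2}\to0
\qquad(\eps\to0).
\end{equation}
Thus $a\to0$ and $N\to\infty$ as $r\to0$. For both weights,
Lemma~\ref{lem1}(a) gives at $q=p_c+\eps$, for small $\eps$,
\begin{equation}\label{slope}
-W'\asymp A'\asymp A/\eps,\qquad |(1/W')'|\le C/\theta^2 .
\end{equation}
For small $r$, therefore, $g$ increases on $[0,p_c]$, decreases on $I$, and
maps $[0,p_c+\delta]$ into itself. Above $p_c+\delta$ each step lowers $q$ by
at least $a-r/4>0$. So all orbits enter $[0,p_c+\delta]$ within a bounded
time.

\subsection{The bifurcation diagram}

We use the theorem of Li and Yorke \cite{ly}. If a continuous interval map has
a point with
\begin{equation}\label{ly}
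g^3(q)\le q<g(q)<g^2(q),
\end{equation}
then it has cycles of all lengths. Its topological entropy is then at least
$\ln\frac{1+\sqrt5}2$ \cite{bgmy}.

\begin{theorem}\label{th1}
Take the square lattice and either weights. Let $L$ be infinite or
sufficiently large. For every $r\in[4/5,1]$ the map $g$ has cycles of all
lengths and topological entropy at least $\ln\frac{1+\sqrt5}2$.
\end{theorem}

\begin{proof}
We first bound $\theta$ by means of oriented percolation. Let $B_0$ be a
finite subset of $\mathbb Z$, and obtain $B_{n+1}$ by keeping each point of
$B_n\cup(B_n+1)$ independently with probability $q$. For $3/4\le q<1$, Liggett
\cite{liggett} constructs a stationary renewal set $R\subset\mathbb Z$ with
the following property (see also \cite[Sec.~7.2]{rv}). The function
$h(B)=P(R\cap B=\emptyset)$ satisfies $Eh(B_1)\le h(B_0)$ for all finite
$B_0$, with equality for intervals. As $h(\emptyset)=1$, the process started
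from one point survives with probability at least $1-h(\{0\})=1/M$, where $M$
is the mean gap of $R$.

To find $M$, let $F_k$ be the probability that a gap is at least $k$, and
$\Phi(z)=\sum_{k\ge1}F_kz^{k-1}$. Keeping each point of $R$ with probability
$q$ gives a renewal set with mean gap $M/q$ and generating function
$\tilde\Phi=\Phi/[q+(1-q)(1-z)\Phi]$. The equality for intervals reads
$\sum_{k\le n}F_k=q\sum_{k\le n+1}\tilde F_k$ for $n\ge1$, that is,
$z\Phi+q(1-z)=q\tilde\Phi$. Hence
\[
(1-q)z\,\Phi^2-q\,[q+(1-q)z]\,\Phi+q^2=0 .
\]
The roots are distinct for $0<z<1$, and $\Phi$ is the smaller one because it
is bounded at $0$. So $M=\Phi(1)=2q/(1+\sqrt{4q-3})$.

Write $q=1-t+t^2$ with $0\le t\le1/2$. We have shown that a given site starts
an infinite occupied north-east path with probability at least $q/M=1-t$. The
quadrant $\{x_1\ge1,\ x_2\ge0\}$ and its three rotations about the origin are
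disjoint, and their corners are the four neighbors of the origin. Therefore
$\theta(q)\ge q(1-t^4)$, and for both weights
\[
W(q)\le\overline W(q):=q-q^2(1-t^4)^2,\qquad q\ge3/4 .
\]
The function $q(1-t^4)$ exceeds $0.7$ and has slope at least $15/16$, so
$\overline W$ decreases.

Van den Berg and Ermakov \cite{be} proved that $p_c\ge q_0:=0.556$. Thus $g=H$
on $[0,q_0]$. The point $H^{-1}(q_0)$ satisfies \eqref{ly} with strict
inequalities as soon as
\begin{equation}\label{check}
H^2\bigl(\overline W(H(q_0))\bigr)<q_0,\qquad\text{where }
H(q_0)=0.556+0.246864\,r .
\end{equation}
Now $H_r(p)$ increases in both $r$ and $p$. In each row of the table,
$1-t+t^2\le H_{r_1}(q_0)$, and the last two entries are rounded up. The last
entry therefore bounds the left side of \eqref{check} for all
$r\in[r_1,r_2]$.
\[
\begin{array}{ccccc}
r_1&r_2&t&b\ge\overline W(1-t+t^2)&H_{r_2}^2(b)\\\hline
0.800&0.802&0.441&0.2279&0.5558\\
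0.802&0.808&0.437&0.2263&0.5557\\
0.808&0.820&0.427&0.2222&0.5538\\
0.820&0.850&0.410&0.2155&0.5549\\
0.850&0.900&0.375&0.2024&0.5519\\
0.900&0.950&1/3&0.1877&0.5435\\
0.950&1.000&0.300&0.1760&0.5390
\end{array}
\]
This proves the theorem for $L=\infty$. The inequalities are strict on a
compact range of $r$, and $A_L\to A$ uniformly on $[1/4,1]$. So they persist
for large $L$.
\end{proof}

For slow growth we use two elementary criteria.

\begin{lemma}\label{lem2}
Let $A$ be continuous and nondecreasing, with $0\le A(q)\le q$.

(a) If $W$ is nondecreasing on $[0,q_*]$ and $A(q_*)>r/4$, every orbit of $g$
converges to a fixed point.

(b) If $g(q_0)>q_0$ and $A(g(q_0))\ge3r/4$ for some $q_0$, then $g$ has cycles
of all lengths.
\end{lemma}

\begin{proof}
Note that $g(q)\le q-A(q)+r/4$. In (a), each step from $q\ge q_*$ lowers $q$
by at least a fixed amount. So the orbit enters $[0,q_*]$. There $g$ is
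nondecreasing and $g(q_*)<q_*$, so the orbit stays and is monotone. In (b),
since $g(0)=0$, there is $q<q_0$ with $g(q)=q_0$. Then
$g^3(q)\le g(q_0)-r/2\le q_0-r/4\le q$, which gives \eqref{ly}.
\end{proof}

\begin{theorem}\label{th2}
Assume \eqref{B}.

(a) For $L=\infty$ and either weights, $g$ has cycles of all lengths for every
small $r$. Its topological entropy tends to $\ln2$ as $r\to0$.

(b) Take the weights $w'$ and define $\eps_L$ by
$\chi(p_c-\eps_L)=L^2\eps_L$. There are $c_1,c_2,r_0>0$ such that, for all
large $L$, every orbit converges to a fixed point if $r\le c_1\eps_L$, and
there are cycles of all lengths if $c_2\eps_L\le r\le r_0$. On the triangular
lattice
\[
\eps_L=L^{-2/(1+\gamma)+o(1)}=L^{-36/61+o(1)} .
\]
\end{theorem}

\begin{proof}
(a) Since $a/r\to\infty$, Lemma~\ref{lem2}(b) applies with $q_0=p_c$. On the
absorbing interval $g$ has two monotone branches, so its entropy is at most
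$\ln2$. Put $I_j=H^{-j}(\bar I)$. Then $g(I_j)=I_{j-1}$ for $j\ge1$. The
interval $g(I_0)$ reaches from $p_c+\delta$ down to at least $p_c+r/2-a$, so
it covers $I_0,\dots,I_{m-1}$ whenever $m+1\le4a/r$. The covering graph thus
has a first return loop at $I_0$ of each length $1,\dots,m$. By \cite{bgmy}
the entropy is at least $\ln z$, where $z^{-1}+\dots+z^{-m}=1$. This root
tends to $2$ as $m\to\infty$.

(b) We have $\eps_L\to0$. At $\eps=\eps_L$, (F4) and \eqref{small} give
$L^2/\xi^2\asymp\theta(p_c+\eps_L)^2/\eps_L\to\infty$. So Lemma~\ref{lem1}(b)
applies for $\eps_L\le\eps\le\eps_0$, with $\eps_0$ a small constant.

Put $q_*=p_c-K\eps_L$. Since $\chi$ increases, $A_L'\le C/K\le1$ on
$[p_c-\eps_0,q_*]$ for a large fixed $K$. On $[0,p_c-\eps_0]$ we have
$A_L'=O(L^{-2})$. Indeed, if $z$ is pivotal for $x\leftrightarrow y$, both
sites belong to the cluster of $z$ once $z$ is occupied, and the size of this
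cluster has a bounded second moment. So $W$ is nondecreasing on $[0,q_*]$.
Also $A_L(q_*)\ge c\chi(q_*)/L^2\ge c\eps_L$. Hence Lemma~\ref{lem2}(a)
applies for $r\le c_1\eps_L$.

Now let $\delta\ge8\eps_L$ and $q_0=p_c-\eps_L$. Then $A_L(q_0)\le\eps_L$.
Since $H'\le2$,
\[
g(q_0)\ge H(p_c-2\eps_L)\ge p_c+\delta/2 .
\]
By Lemma~\ref{lem1}(b) and \eqref{small},
$A_L(g(q_0))\ge c\,\theta(p_c+\delta/2)^2\ge3r/4$ for $r\le r_0$. Hence
Lemma~\ref{lem2}(b) applies.
\end{proof}

\subsection{The Lyapunov exponent}

Cycles of all lengths can coexist with a stable cycle that attracts almost
every orbit. For slow growth this does not happen.

\begin{theorem}\label{th3}
Assume \eqref{B}, let $L=\infty$, and take either weights. For every
sufficiently small $r$, almost all orbits in $(0,p_c+\delta]$ are distributed
according to one absolutely continuous invariant measure. In particular there
is no attracting cycle. These orbits have the same Lyapunov exponent
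$\lambda>0$ and the same mean time $\tau$ between fires. As $r\to0$,
\begin{equation}\label{lyap}
\tau\sim\frac1{\delta^2}\int_0^\delta A(p_c+\eps)\,d\eps\asymp N,
\qquad\lambda\sim\frac{\ln\tau}{\tau}.
\end{equation}
On the triangular lattice $\tau\sim\frac{18}{23}N=r^{-13/18+o(1)}$ and
$\lambda=r^{13/18+o(1)}$.
\end{theorem}

\begin{proof}
We pass to the map from one fire to the next, as Nordmark \cite{nordmark} did
for the impacts of an oscillator. We then use the bounded variation method of
Lasota and Yorke \cite{lay}. Below, $\Var$ denotes total variation.

\emph{The return map.} For $0<p\le p_c$, let $n(p)\ge1$ be the number of steps
of $H$ that bring $p$ into $I$. Put
\[
\varphi(p)=\frac{H^{n(p)}(p)-p_c}{\delta}-n(p),\qquad J(p)=(H^{n(p)})'(p).
\]
The function $\varphi$ maps $H^{-n}(I)$ increasingly onto $(-n,1-n]$, so it is
continuous and increasing. Write points of $I$ as $q=p_c+\delta x$ with
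$x\in(0,1]$, and let $\Psi(x)=\varphi(W(q))$. This function is continuous and
decreasing. The first return map of $g$ to $I$ is
\[
T(x)=\Psi(x)\bmod1,\qquad |T'(x)|=|W'(q)|\,J(W(q)),
\]
and the return time is $n_x=n(W(q))$.

Between two fires the density stays within $a$ of $p_c$, so each application
of $H$ adds $\delta(1+O(a))$. The total added differs from $A(q)$ by less than
$\delta$. Hence
\begin{equation}\label{wait}
n_x=(1+O(a))\,A(q)/\delta+O(1)\le2N .
\end{equation}
On $W(I)$, the function $\ln J$ is thus a sum of at most $2N$ terms
$\ln H'(H^jp)\,\mathbf 1\{H^jp\le p_c\}$. Each has supremum and variation
$O(r)$. So $J=1+O(a)$ and $\Var J=O(a)$. Put $\sigma=1/|T'|$. By \eqref{small}
and \eqref{slope},
\begin{equation}\label{eta}
\eta:=\Var\sigma+3\sup\sigma\le
C\int_0^\delta\frac{d\eps}{\theta(p_c+\eps)^2}\to0 .
\end{equation}

\emph{The invariant density.} Give the functions of bounded variation on
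$(0,1]$ the complete norm $\|h\|=|\int h|+\Var h$, which dominates $\sup|h|$.
The transfer operator of $T$ is $\mathcal Ph(y)=\sum_{k\ge1}G(y-k)$, where
$G=(h\sigma)\circ\Psi^{-1}$ on the range of $\Psi$ and $G=0$ elsewhere. It
preserves integrals, and
\begin{equation}\label{var}
\Var\mathcal Ph\le\Var_{\mathbb R}G\le\Var(h\sigma)+2\sup|h\sigma|
\le\eta\|h\| .
\end{equation}
Take $r$ so small that $\eta\le1/3$. Then $\mathcal P$ is a contraction of the
set $\{\int h=1\}$. Its fixed point $\rho$ satisfies
\begin{equation}\label{mix}
\|\rho-1\|\le\frac\eta{1-\eta}\le\frac12,\qquad
\|\mathcal P^kh-\rho\|\le\eta^k\|h-\rho\|\quad\text{if }\textstyle\int h=1 .
\end{equation}
So $\rho\,dx$ is invariant, mixing and equivalent to Lebesgue measure. By
Birkhoff's theorem, $\tau=\int n_x\rho\,dx$ for almost every orbit. Likewise,
almost every orbit of $g$ is distributed according to
$\tau^{-1}\sum_{j\ge0}g^j_*(\mathbf 1\{n_x>j\}\rho\,dx)$. This finite sum is
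absolutely continuous.

\emph{The exponent.} Integrating $A'\le CA/\eps$ gives
$x^Ca\le A(p_c+\delta x)\le a$. With \eqref{wait} and \eqref{mix}, this proves
the statement about $\tau$ in \eqref{lyap}. With \eqref{slope}, it gives
\[
\ln|T'(x)|=\ln N+O(1+|\ln x|),
\]
which is integrable. Birkhoff's theorem along the return times now yields
\[
\lambda=\frac1\tau\int\ln|T'|\,\rho\,dx=\frac{\ln N+O(1)}\tau .
\]
This is positive because $|T'|\ge3/\eta>1$. An unfinished excursion after the
$k$-th return changes the logarithm of the derivative by at most
$\ln|T'(T^kx)|+O(1)$. This is $o(k)$ almost everywhere, so the limit holds
along all times.

On the triangular lattice, \eqref{rv} gives
\begin{equation}\label{shape}
A(p_c+\delta x)/a\to x^{5/18},
\end{equation}
uniformly on $[0,1]$ by monotonicity. The limit has integral $18/23$, and
$N=r^{5/18-1+o(1)}$.
\end{proof}

\subsection{Fire size distribution}

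\begin{theorem}\label{th4}
In the setting of Theorem~\ref{th3}, record $x=(q-p_c)/\delta$ at each fire of
a typical orbit, and fix $k$. As $r\to0$, the long-run distribution of $k$
consecutive values tends to the uniform distribution on $[0,1]^k$. On the
triangular lattice, the rescaled sizes $s=A/a$ of $k$ consecutive fires become
independent, each with density
\begin{equation}\label{law}
\tfrac{18}{5}\,s^{13/5},\qquad 0\le s\le1 .
\end{equation}
\end{theorem}

\begin{proof}
Let $f_1,\dots,f_k$ be indicators of intervals. By ergodicity, the frequency
with which consecutive values fall in these intervals is
\[
\int f_1\,(f_2\circ T)\cdots(f_k\circ T^{k-1})\,\rho\,dx
=\int f_k\,\mathcal P\bigl(f_{k-1}\cdots\mathcal P(f_1\rho)\bigr)\,dx .
\]
Inequality \eqref{var} says that $\|\mathcal Ph-\int h\|\le\eta\|h\|$.
Multiplication by $f_j$ raises the norm by at most a constant factor. With
\eqref{mix} and induction, the frequency is $\prod_j\int f_j+O_k(\eta)$. On
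the triangular lattice \eqref{shape} gives $s=x^{5/18}+o(1)$, so the limiting
distribution function of $s$ is $s^{18/5}$.
\end{proof}

These estimates also bound the precision that a forecast needs. Suppose that
the density at one fire is known only to be uniform in a subinterval of $I$ of
length $\Delta$. By \eqref{mix}, the distribution of $x$ at the $k$-th fire
after it has a density within $3\eta^k\delta/\Delta$ of $\rho$. On the
triangular lattice, \eqref{eta} shows that the measurement says asymptotically
nothing about the size of that fire unless
\[
\Delta\le r^{1+13k/18+o(1)} .
\]
By contrast, \eqref{wait} gives the waiting time after a fire of size
$A\gg\delta$ as $A/\delta$, with a vanishing relative error. In seismology
such a recurrence is called time-predictable \cite{sn}.

\section{Comparison with numerical data}\label{seccmp}

We have made no simulations. The data of \cite{mkk,mkk2} concern the square
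lattice, so in this section we take the universality of the exponents for
granted.

In \cite{mkk} the bifurcation diagram for $w'$ begins, at small $r$, with a
fixed point and period doublings, which are ascribed to the finite lattice.
Theorem~\ref{th2} confirms that the fixed point regime is a size effect and
gives its extent. The scale $L^{-36/61}$ is larger than the usual critical
window $L^{-3/4}$, because $A_L$ acquires a slope of order one while $\xi$ is
still much smaller than $L$. The window of length three in \cite{mkk} lies in
this part of the diagram and was expected to disappear with it.
Theorems~\ref{th1} and \ref{th2} show that cycles of length three exist on the
infinite lattice too.

The same diagram has a sequence of stable windows whose lengths grow as $r$
decreases. By Theorem~\ref{th3}, on the infinite lattice these windows cannot
continue down to $r=0$.

For $w''$, both papers find that large fires are more frequent than small
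ones, and they describe the histogram as exponential. Equation~\eqref{law}
explains the increase. It also shows that for slow growth the law is a power,
with exponent $1/(2\beta)-1$. The square root singularity fitted in
\cite{mkk,mkk2} should be replaced by the power $2\beta=5/18$.

\section{Discussion}\label{secdis}

The chaos has a simple origin. The forest overshoots the threshold by an
amount of order $r$, and the fire then destroys an amount of order
$r^{2\beta}$. For $\beta<1/2$ this equals the growth of many years. The next
overshoot is set by the fractional part of that number of years, which is very
sensitive to the previous overshoot.

The value $1/2$ is the true borderline. Suppose that
$\theta(p_c+\eps)^2/\eps\to0$, as it would for $\beta>1/2$. Then
Lemma~\ref{lem1}(a) gives $A'\le1$ on some interval $(p_c,q_*]$. By
Lemma~\ref{lem2}(a), every orbit converges to a fixed point when $r<4A(q_*)$.
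Any proof of chaos at small $r$ on the square lattice must therefore exclude
$\beta>1/2$, whereas the general planar bound is only $\beta<1$
\cite[Sec.~8]{nolin}.

Some questions remain open. Our range of small $r$ is not explicit, and
intermediate values of $r$ are not covered. Theorems~\ref{th1} and
\ref{th2}(b) establish topological chaos and do not exclude stable windows.
Finally, all the results concern the mean field map, in which the trees are
redistributed every year. They do not apply directly to a forest that keeps
the spatial pattern of earlier fires.

\end{document}
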